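\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=145mm,textheight=215mm]{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\title{The homology of octagons of Witt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The octagon of Witt groups that Lewis and Tignol attach to a category
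with conjugation and duality is studied for arbitrary exact categories
in which $2$ is invertible. Its homology is killed by $2$ and is
isomorphic to the homology of the octagon of odd shifted Witt groups.
As a consequence, the octagon is exact for every abelian category,
without chain conditions, and for separable algebras over
local--global rings. By contrast, exactness can fail over a discrete
valuation ring, and any eight elementary abelian $2$-groups occur as
the homology groups of an octagon.
\end{abstract}

\maketitle

\section*{Introduction}

The Witt groups of a field and of a quadratic extension are related by
the exact triangle of Elman--Lam~\cite{EL}. Lewis found that hermitian
forms lead to longer sequences, which close up into
octagons~\cite{L1}, \cite{L2}. Exact octagons were later obtained for
central simple algebras by Grenier-Boley--Mahmoudi~\cite{GBM}, and for
Azumaya algebras over semilocal rings by First~\cite{F1}, who left open
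whether his octagon is exact over every base ring. In surgery theory,
Ranicki~\cite{R2} arranged the $L$-groups of a twisted quadratic
extension of rings in a braid of exact sequences (see
also~\cite{HTW}, \cite{R3}). The even- and the odd-dimensional groups
in this braid form chain complexes with isomorphic homology, which
accounts for an exact octagon when the rings are semisimple.

Lewis and Tignol~\cite{LT} recently traced these octagons to a single
categorical construction. From a category $\cC$ with a conjugation
$(\iota,\lambda)$ and a commuting duality $(D,\delta)$ they derive a
double category $\cC'$ and the following octagon of categories with
duality, whose vertices we number $0$, $1$, \ldots, $7$ along the
arrows, starting at $(\cC,D,\delta)$:
\begin{equation}\label{eq:octagon}
\begin{split}
\xymatrix{
(\cC,D,\delta)\ar[r]^-{\hat F}&(\cC',D',\delta')\ar[r]^-{\hat G}&
(\cC,\iota D,-\delta_\alpha)\ar[r]^-{\check F}&
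(\cC',\iota'D',-\delta'_{\alpha'})\ar[d]^{\check G}\\
(\cC',\iota'D',\delta'_{\alpha'})\ar[u]^{\check G}&
(\cC,\iota D,\delta_\alpha)\ar[l]_-{\check F}&
(\cC',D',-\delta')\ar[l]_-{\hat G}&(\cC,D,-\delta)\ar[l]_-{\hat F}
}
\end{split}
\end{equation}
They prove that the corresponding octagon of Witt groups is exact in
two cases: when $\cC$ is abelian and artinian~\cite[Th.~4.8]{LT}, and
when $\cC$ is split exact with semilocal, rad-adically complete
endomorphism algebras~\cite[Th.~4.6]{LT}. Neither case covers First's
theorem.
\medbreak

In this paper we determine the homology of the octagon for every
pseudo-abelian exact category in which $2$ is invertible. Write $W^n_p$
for the $n$th shifted Witt group of the vertex $p$, and $H^n_p$ for the
homology of $W^n_{p-1}\to W^n_p\to W^n_{p+1}$. The octagon
of~\cite{LT} is the case $n=0$. Our main result,
Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:intro}
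2\,H^n_p=0\qquad\text{and}\qquad H^n_p\simeq H^{n-1}_{p+2}
\qquad\text{for all $n\in\Z$ and $p\in\Z/8$.}
\end{equation}
Thus the octagon is exact at $W^0_p$ if and only if
$W^{-1}_{p+1}\to W^{-1}_{p+2}\to W^{-1}_{p+3}$ is exact. The idea of
moving the obstruction to odd degree is Ranicki's, and for twisted
quadratic extensions of rings the isomorphism in~\eqref{eq:intro} is,
up to the choice of $K$-theoretic decorations, a consequence of his
braid. The proof given here applies to arbitrary exact structures and
conjugations. It rests on one construction: a Lagrangian of
$\hat F(C,q)$ meets the summand $\iota(C)$ in a Poincar\'e complex of
one degree less.

Three exactness theorems are derived in~\S\ref{sec:exact}. The octagon
is exact for \emph{every} abelian category
(Theorem~\ref{thm:abelian}), so the artinian hypothesis
in~\cite[Th.~4.8]{LT} can be dropped. For the split exact structure, it
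suffices that the endomorphism algebras in $\cC$ and $\cC'$ be
semiregular (Theorem~\ref{thm:split}), which
extends~\cite[Th.~4.6]{LT}. Finally, the octagon is exact for separable
projective algebras over local--global rings (Theorem~\ref{thm:LG}).
This contains First's exactness theorem and extends it beyond semilocal
rings. We also obtain a five-term exact sequence for double covers of
regular surfaces.

It would be natural to hope for exactness in all exact categories, or
at least when the endomorphism algebras are semilocal. We show
in~\S\ref{sec:counter} that both statements are false. Exactness fails
over a discrete valuation ring, and the condition $2\,H^0_p=0$ is the
only constraint on the eight homology groups, even in the semilocal
case (Theorem~\ref{thm:realise}). First's octagon is not exact over
$\Z[\frac1{14}]$, which answers his question. As in~\cite{LT}, the
hypothesis that $2$ is invertible is used throughout, and we have
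nothing to add in characteristic~$2$.

\subsection*{Notation}
We fix a commutative ring $k$ in which $2$ is invertible. All the
categories are $k$-linear, essentially small and pseudo-abelian, and
all the functors are $k$-linear. For a $k$-algebra $A$, we write
$\cP_A$ for the category of finitely generated projective right
$A$-modules, with the split exact structure.

\section{Poincar\'e complexes}\label{sec:poincare}

In this section, $(\cE,D,\delta)$ is an exact category with an exact
duality. The material is a version of Ranicki's algebraic
cobordism~\cite{R1}, arranged so that hardly any signs need to be
computed.

\subsection{Definitions}
Complexes are bounded and cohomologically graded. Unless otherwise
stated, the words \emph{injective}, \emph{onto} and \emph{subcomplex}
refer to chain maps that split in each degree. Every complex is a
subcomplex and a quotient of a contractible complex. Since $\cE$ is
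pseudo-abelian, direct summands of acyclic complexes are acyclic,
see~\cite[\S10]{Bu}.

For complexes $X$, $Y$, let $B(X,Y)$ be the complex
$\Hom^\bullet(X,DY)$, so that
\[
B^n(X,Y)=\bigoplus_{i+j=-n}\Hom(X^i,DY^j).
\]
Its elements are called \emph{pairings} on $X\times Y$. For graded
morphisms $u\colon X_1\to X$ and $v\colon Y_1\to Y$ of degree~$0$ we
put $b(u,v)=D(v)\,b\,u$ and $u^*b=b(u,u)$. We write
$b|_{X_1\times Y_1}$ for $b(u,v)$ when $u$ and $v$ are understood.
Transposition $b\mapsto b^t$, given on $\Hom(X^i,DY^j)$ by
$b\mapsto(-1)^{ij}D(b)\,\delta$, is an isomorphism of complexes
$B(X,Y)\simeq B(Y,X)$. A pairing $b$ of degree $n$ is \emph{closed} if
$db=0$; it is then a chain map $X\to DY[n]$. It is \emph{perfect} if,
moreover, this chain map is a quasi-isomorphism. Perfect pairings
remain perfect after transposition or addition of a boundary.

\begin{lemma}\label{lem:five}
Let $X_1\subset X$ and $Y_1\subset Y$ be subcomplexes, and let $b$ be a
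closed pairing on $X\times Y$ that vanishes on $X_1\times Y_1$. If two
of the pairings defined by $b$ on $X_1\times(Y/Y_1)$, on $X\times Y$
and on $(X/X_1)\times Y_1$ are perfect, then so is the third.
\end{lemma}

\begin{proof}
They form a morphism from the exact sequence $X_1\to X\to X/X_1$ to the
exact sequence $D(Y/Y_1)[n]\to DY[n]\to DY_1[n]$.
\end{proof}

A \emph{form} on $X$ is a pairing $q$ on $X\times X$ with $q^t=q$. When
$q$ is perfect, $(X,q)$ is a \emph{Poincar\'e complex}. A subcomplex
$M\subset X$ is a \emph{strict Lagrangian} of a closed form $q$ if $q$
vanishes on $M\times M$ and induces a perfect pairing on
$(X/M)\times M$. In that case $q$ is perfect, by Lemma~\ref{lem:five}.

Let $W^n=W^n(\cE,D,\delta)$ be Balmer's Witt group~\cite{B1} of the
bounded derived category of $\cE$, for the duality $X\mapsto DX[n]$
with the transposition above. We use the following known facts.
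\begin{enumerate}
\item[(W1)] $W^n$ is generated by the classes $[X,q]$ of Poincar\'e
complexes of degree $n$, with the following defining relations: the
class is additive on orthogonal sums; $[Y,s^*q]=[X,q]$ for every
quasi-isomorphism $s\colon Y\to X$; and $[X,q]=0$ if $q$ has a strict
Lagrangian. See~\cite[Prop.~3.8]{S}.
\item[(W2)] $W^0$ is naturally isomorphic to the usual Witt group of
$(\cE,D,\delta)$, see~\cite[Th.~4.3]{B2}. Moreover
$W^{n+2}(\cE,D,\delta)\simeq W^n(\cE,D,-\delta)$, see~\cite[\S2]{B1}.
\end{enumerate}
We have $[X,-q]=-[X,q]$. Also $[X,q+d\theta]=[X,q]$ for every form
$\theta$ of degree $n-1$, because $q+d\theta$ and $q$ agree in the
derived category.

\subsection{Lagrangians}\label{subsec:lagr}
Let $q$ be a closed form of degree $n$ on $X$. Consider a chain map
$m\colon M\to X$ and a form $\mu$ of degree $n-1$ on $M$ such that
$d\mu=m^*q$. Then $q(1,m)$ and the null-homotopy $\mu$ define a closed
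pairing of degree $n$ on $\Cone(m)\times M$. If this pairing is
perfect, we call $(m,\mu)$ a \emph{Lagrangian} of $q$. There are two
useful special cases.
\begin{itemize}
\item If $m$ is injective and $\mu=0$, then $\Cone(m)$ is homotopy
equivalent to $X/M$, and we recover the strict Lagrangians.
\item If $m$ is onto with kernel $J$, then $\Cone(m)$ is homotopy
equivalent to $J[1]$, and the condition is that $\mu|_{J\times M}$ be
perfect.
\end{itemize}
The condition is unaffected if $(m,\mu)$ is pulled back along a
quasi-isomorphism $M_1\to M$, or if $m$ is lifted along a
quasi-isomorphism $s\colon X_1\to X$ and $q$ is replaced by $s^*q$. It
is also unaffected if $(q,\mu)$ is replaced by
$(q+d\theta,\mu+m^*\theta)$, since this changes the pairing on the cone
by a boundary.

Any Lagrangian can be \emph{made onto}. To see this, choose
$e\colon E\to X$ onto with $E$ contractible, and let
$m_1=(m,e)\colon M\oplus E\to X$. Restriction of forms from $M\oplus E$
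to $M$ is surjective with acyclic kernel, because $2$ is invertible.
Hence $\mu$ extends to a form $\mu_1$ with $d\mu_1=m_1^*q$, and
$(m_1,\mu_1)$ is a Lagrangian.

\begin{proposition}\label{prop:lagr}
A closed form $(X,q)$ has a Lagrangian if and only if it is perfect and
$[X,q]=0$.
\end{proposition}

\begin{proof}
Let $(m,\mu)$ be a Lagrangian. Embed $M$ in a contractible complex $E$
and replace $(X,q)$ by $(X\oplus E,q\oplus0)$, so that $m$ becomes
injective. Extend $\mu$ to a form $\theta$ on $X$, by zero on a graded
complement of $M$. Then $M$ is a strict Lagrangian of $q-d\theta$.
Therefore $q$ is perfect and its class is zero.

Conversely, divide the monoid of isometry classes of Poincar\'e
complexes by the submonoid of those that have a Lagrangian. The
quotient is a group in which the relations~(W1) hold, because the graph
of a quasi-isomorphism $s$ is a strict Lagrangian of $s^*q\oplus-q$.
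Hence, if $[X,q]=0$, there is a Poincar\'e complex $(X_0,q_0)$ such
that $q\oplus q_0$ and $q_0$ have Lagrangians
$(M\to X\oplus X_0,\mu)$ and $(M_0\to X_0,\mu_0)$. We may assume that
these are onto, with kernels $J$ and $J_0$. Let
$P=M\times_{X_0}M_0$ and let $\nu$ be the form $\mu-\mu_0$ on $P$. The
map $P\to X$ is onto and $d\nu$ is the pullback of $q$. Its kernel
$P_1$ contains $J$, with $P_1/J=M_0$, while $P/J_0=M$. The pairing
$\nu|_{P_1\times P}$ vanishes on $J\times J_0$ and induces the perfect
pairings $\mu|_{J\times M}$ and $-\mu_0|_{M_0\times J_0}$. It is
perfect by Lemma~\ref{lem:five}, so $(P\to X,\nu)$ is a Lagrangian.
\end{proof}

The next lemma is the only cobordism criterion that we need.

\begin{lemma}\label{lem:cobord}
Let $(X,q)$ be a Poincar\'e complex and let $q'$ be a closed form of
the same degree on a complex $X'$. Let $v\colon Y\to X$ be onto with
kernel $J$, let $u\colon Y\to X'$ be a chain map, and let $\theta$ be a
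form on $Y$ with $d\theta=u^*q'-v^*q$. Assume one of the following:
\begin{enumerate}
\item[(a)] $u$ is injective, $\theta=0$, and $q'$ induces a perfect
pairing on $(X'/Y)\times J$;
\item[(b)] $u$ is onto with kernel $J'$, and $\theta|_{J'\times J}$ is
perfect.
\end{enumerate}
Then $q'$ is perfect and $[X',q']=[X,q]$.
\end{lemma}

\begin{proof}
The cone of $m=(u,v)\colon Y\to X'\oplus X$ contains $X$, with quotient
$\Cone(u)$. Consider the pairing on $\Cone(m)\times Y$ defined by
$q'\oplus-q$ and $\theta$. It vanishes on $X\times J$ and induces $-q$
on $X\times(Y/J)$. The pairing that it induces on $\Cone(u)\times J$ is
perfect by (a) or (b), since $\Cone(u)$ is homotopy equivalent to
$X'/Y$ or to $J'[1]$ respectively. By Lemma~\ref{lem:five},
$(m,\theta)$ is a Lagrangian of $q'\oplus-q$. Now apply
Proposition~\ref{prop:lagr}.
\end{proof}

\section{Octagons of shifted Witt groups}\label{sec:main}

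From now on, $\cC$ is an exact category with a conjugation
$(\iota,\lambda)$, a duality $(D,\delta)$ and a commutation $\alpha$ in
the sense of~\cite[\S\S1--2]{LT}. The functors $\iota$ and $D$ are
assumed to be exact.

\subsection{Definitions}\label{subsec:dict}
We recall the construction of~\eqref{eq:octagon} in the language of
pairings. The functor $\iota$ is covariant, and
$\lambda\colon\iota\iota\Rightarrow\Id$ is a natural isomorphism with
$\lambda_{\iota X}=\iota(\lambda_X)$. We write $\bar X$ for $\iota X$
and identify $\iota\iota X$ with $X$ through $\lambda$. The natural
isomorphism $\alpha\colon\iota D\Rightarrow D\iota$ turns a pairing $b$
on $X\times Y$ into a pairing $\bar b=\alpha_Y\,\iota(b)$ on
$\bar X\times\bar Y$. The two axioms of a commutation say that
$b\mapsto\bar b$ commutes with transposition and that its square is the
identity.

The objects of $\cC'$ are the pairs $(X,f)$ with
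$f\colon\bar X\xrightarrow{\sim}X$ and $f\,\iota(f)=\lambda_X$; the
morphisms are the morphisms of $\cC$ compatible with $f$. The functor
$G\colon\cC'\to\cC$ forgets $f$, and we usually omit it from the
notation. The functor $F\colon\cC\to\cC'$ maps $X$ to $X\oplus\bar X$,
with $f$ exchanging the summands. Every morphism $(X,f)\to FY$ has
components $\rho\colon X\to Y$ and $\bar\rho=\iota(\rho)f^{-1}$, with
$\rho$ arbitrary. If $N\subset X$ is a subcomplex over $\cC$, we view
$\bar N$ as a subcomplex of $X$ through $f$; the sum of the two
inclusions is a morphism $FN\to(X,f)$.

We call a sequence in $\cC'$ exact when its image under $G$ is exact.
This makes $\cC'$ an exact category, which is abelian if $\cC$ is.
Splittings in $\cC$ can be averaged to splittings in $\cC'$. Every
$X\in\cC'$ is naturally a summand of $FGX$ by~\cite[Prop.~1.1]{LT}, so
$G$ detects quasi-isomorphisms. The functors in~\eqref{eq:octagon} are
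exact, and they induce homomorphisms $W^n_p\to W^n_{p+1}$.

A pairing $b$ on $(X,f)\times(Y,g)$ is \emph{invariant} if
$b(f,g)=\bar b$ and \emph{anti-invariant} if $b(f,g)=-\bar b$. The
morphisms to $D'(Y,g)=(DY,-D(g)^{-1}\alpha_Y)$ are exactly the
anti-invariant pairings. Composition with $D(g)^{-1}\alpha_Y$
identifies the morphisms to $\iota'D'(Y,g)$ with the invariant
pairings. In both cases, transposition is $b\mapsto b^t$. Composition
with $\alpha_Y$ identifies the morphisms $X\to\iota DY$ in $\cC$ with
the pairings $c$ on $X\times\bar Y$, and $\delta_\alpha$ gives the
transposition $c\mapsto\bar c^{\,t}$. Hence the forms at the vertices
$p=7,0,1,2,3$, which we call forms of \emph{type} $p$, are as follows:
\[
\begin{array}{cll}
p&\text{complex}&\text{form}\\ \hline
7&(X,f)\text{ over }\cC'&b=b^t\text{ invariant}\\
0&X\text{ over }\cC&q=q^t\\
1&(X,f)\text{ over }\cC'&b=b^t\text{ anti-invariant}\\
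2&X\text{ over }\cC&c\text{ on }X\times\bar X\text{ with }\bar c=-c^t\\
3&(X,f)\text{ over }\cC'&b=-b^t\text{ invariant}
\end{array}
\]
In each case a form is perfect if and only if the indicated pairing is
perfect over $\cC$. The four functors between these vertices are
\[
\check G(b)=b,\qquad\hat F(q)=q\oplus-\bar q,\qquad
\hat G(b)=b(1,f),\qquad
\check F(c)=\begin{pmatrix}0&c\\-c^t&0\end{pmatrix},
\]
where the last matrix describes a pairing on $X\oplus\bar X$.

\subsection{Periodicity}\label{subsec:period}
The category $\cC'$ again carries a conjugation and a commuting
duality. By~\cite[Th.~2.3]{LT}, its octagon is the octagon of $\cC$
rotated by one step, up to similitudes and up to an equivalence
$\cC''\equiv\cC$. This equivalence is exact in both directions: one
functor is given by $X\mapsto X\oplus\bar X$, and the other is a direct
summand of the forgetful functor. A similitude only multiplies forms by
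a unit of $k$, and so does not change kernels or images. Therefore the
sequence $(W^n_p)_p$ of $\cC'$ has the same kernels and images as the
sequence $(W^n_{p+1})_p$ of $\cC$.

\begin{theorem}\label{thm:main}
For every $n\in\Z$, the groups $W^n_p$, $p\in\Z/8$, form a chain
complex. Its homology groups $H^n_p$ are killed by $2$, and
\[
H^n_p\simeq H^{n-1}_{p+2}\qquad\text{for all $n$ and $p$.}
\]
\end{theorem}

Replacing $\cC$ by an iterated double, we only need to prove the
assertions at $p=0$. The first two are quickly settled. If $(Z,\zeta)$
is a Poincar\'e complex of type~$7$, then the diagonal
\begin{equation}\label{eq:diag}
\bigl(\begin{smallmatrix}1\\f^{-1}\end{smallmatrix}\bigr)\colon Z\to FGZ
\end{equation}
is a strict Lagrangian of $\zeta\oplus-\bar\zeta$, so
$\hat F\check G=0$. If $\hat F[C,q]=0$, then forgetting the
$\cC'$-structure gives $[C,q]=[\bar C,\bar q]$ in $W^n_0$. Hence
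$2[C,q]=\check G[FC,q\oplus\bar q]$, and $2\,H^n_0=0$.

To compare $H^n_0$ with $H^{n-1}_2$, define a \emph{filling} to be a
Poincar\'e complex $(C,q)$ of type~$0$ and degree $n$, together with a
Lagrangian $(\pi\colon L\to FC,\eta)$ of $\hat F(q)$ such that $\pi$ is
onto. Let $\rho$, $\bar\rho$ be the components of $\pi$ and let $K$ be
its kernel. Thus $\eta$ is a form of type~$1$ and degree $n-1$ on $L$,
and
\begin{equation}\label{eq:filling}
d\eta=\rho^*q-\bar\rho^*\bar q,\qquad
\eta|_{K\times L}\text{ is perfect.}
\end{equation}
Put $N=\ker\rho$, so that $\bar N=\ker\bar\rho$. As graded objects,
\begin{equation}\label{eq:graded}
L=K\oplus C\oplus\bar C,\qquad N=K\oplus\bar C,\qquad
\bar N=K\oplus C.
\end{equation}
Let $\omega=\eta|_{N\times\bar N}$. This is the restriction of
$\hat G(\eta)$ to $N$, hence a form of type~$2$. It is closed
by~\eqref{eq:filling}. We call $(N,\omega)$ the \emph{section} of the
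filling.

\begin{lemma}\label{lem:section}
The section of a filling is a Poincar\'e complex of degree $n-1$, and
$\check F[N,\omega]=0$.
\end{lemma}

\begin{proof}
The sum of the inclusions $s\colon FN\to L$ is onto. Its kernel is the
complex $K^-=(K,-f)$, embedded by $m\colon x\mapsto(x,-x)$. The form
$b=\check F(\omega)$ equals $\eta$ on $N\times\bar N$, equals $-\eta$
on $\bar N\times N$, and vanishes on the two other blocks. Therefore
\begin{equation}\label{eq:key}
b(m,1)=\eta|_{K\times L}(1,s).
\end{equation}
By~\eqref{eq:filling}, $K^-$ is a strict Lagrangian of $b$. Hence $b$
is perfect with class zero, and its block $\omega$ is perfect.
\end{proof}

\begin{lemma}\label{lem:onto}
Every class in the kernel of $\check F\colon W^{n-1}_2\to W^{n-1}_3$ is
the class of the section of a filling.
\end{lemma}

\begin{proof}
Let $(N,\omega)$ represent such a class. By
Proposition~\ref{prop:lagr}, $\check F(\omega)$ has a Lagrangian
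$(m\colon K^-\to FN,\kappa)$. Write $K^-=(K,-f)$. The components of $m$
are then $i\colon K\to N$ and $-\iota(i)f^{-1}$. After adding to $N$ a
contractible complex containing $K$, with the zero form, we may assume
that $i$ is injective. Identify $K$ with $\bar K$ through $f$. Every
form $\theta$ of type~$2$ on $N$ restricts to a pairing $\theta_K$ on
$K\times K$, and
\[
m^*\check F(\theta)=\theta_K^t-\theta_K.
\]
Since $\kappa$ is invariant and $\kappa^t=-\kappa$, we can choose
$\theta$ with $\theta_K=-\frac12\kappa$, by extending by zero. Then
$m^*\check F(\theta)=\kappa$. Replacing $\omega$ by $\omega-d\theta$,
we may assume that $K^-$ is a strict Lagrangian. In particular
$\omega_K=\omega_K^t$.

Let $L=FN/K^-$ and $C=\bar N/\bar K$. The complex $L$ is obtained by
gluing $N$ and $\bar N$ along $K$. It maps onto $FC$ with kernel $K$,
and it has graded decompositions as in~\eqref{eq:graded}. Define a
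pairing $\eta$ on $L$ to be $\omega$ on $N\times\bar N$, $\omega^t$ on
$\bar N\times N$, and $0$ on $C\times C$ and $\bar C\times\bar C$.
These prescriptions overlap only on $K\times K$, where they agree. The
pairing $\eta$ is symmetric, and it is anti-invariant because
$\bar\omega=-\omega^t$.

Since $\omega$ is closed, $d\eta$ vanishes on $N\times\bar N$ and on
$\bar N\times N$. It therefore descends to $FC$, where it equals
$q\oplus-\bar q$ for a closed form $q$ on $C$. Equation~\eqref{eq:key}
holds as before, and shows that $\eta|_{K\times L}$ is perfect. Thus
$(L\to FC,\eta)$ is a Lagrangian of $\hat F(q)$, and $q$ is perfect by
Proposition~\ref{prop:lagr}. This is a filling with section
$(N,\omega)$.
\end{proof}

\begin{lemma}\label{lem:well}
Let $(N,\omega)$ be the section of a filling of $(C,q)$.
\begin{enumerate}
\item[(a)] If $[C,q]=0$, then $[N,\omega]$ lies in the image of
$\hat G\colon W^{n-1}_1\to W^{n-1}_2$.
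\item[(b)] If $[N,\omega]=0$, then $[C,q]$ lies in the image of
$\check G\colon W^n_7\to W^n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a Lagrangian $(M\to C,\mu)$ of $q$ that is onto, with kernel
$J$. On $Z=L\times_{FC}FM$, consider the form of type~$1$
\[
\zeta=\eta-(\mu\oplus-\bar\mu).
\]
It is closed by~\eqref{eq:filling}. The projection $Z\to M$ is onto;
let $Y$ be its kernel. Then $Y$ maps onto $N$ with kernel $\bar J$. In
$FM$, the complexes $Y$ and $\bar Y$ map to $\bar M$ and $M$, which are
orthogonal for $\mu\oplus-\bar\mu$. Hence $\zeta|_{Y\times\bar Y}$ is
the pullback of $\omega$. The pairing that $\hat G(\zeta)$ induces
between $Z/Y=M$ and $\bar J$ is $-\mu|_{M\times J}$, which is perfect.
Lemma~\ref{lem:cobord}(a), applied at vertex~$2$, shows that $\zeta$ is
perfect and that $\hat G[Z,\zeta]=[N,\omega]$.
\medbreak

(b) Choose a Lagrangian $(M\to N,\mu)$ of $\omega$. We first modify the
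filling without changing $(C,q)$. Embed $M$ in a contractible complex
$E$, replace $L$ by $L\oplus FE$, and extend $\pi$ and $\eta$ by zero.
This replaces $N$ by $N\oplus E\oplus\bar E$. Lifting $M\to N$ by means
of the embedding $M\to E$, we may assume that $FM\to L$ is injective.
Choose a graded decomposition $L=FM\oplus Z$ over $\cC'$. Let
$\theta_0$ be the form of type~$1$ on $L$ that equals $\mu$ on
$M\times\bar M$, equals $\mu^t$ on $\bar M\times M$, and vanishes on
all the other blocks. Replacing $\eta$ by $\eta-d\theta_0$, we may
assume that $M$ is a strict Lagrangian of $\omega$. This means that
\begin{equation}\label{eq:strictM}
\eta|_{M\times\bar M}=0\quad\text{and}\quad
\eta\text{ induces a perfect pairing on }\bar M\times(N/M).
\end{equation}

Let $\xi$ be the symmetric pairing on $L$ that equals $-\eta$ on
$M\times L$, equals $\eta$ on $\bar M\times L$, and vanishes on
$Z\times Z$. These conditions are compatible by~\eqref{eq:strictM}, and
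$\xi$ is invariant since $\eta$ is anti-invariant. The form
$\psi=\rho^*q+\bar\rho^*\bar q$ is also invariant, and it is closed. As
$\rho$ vanishes on $M$ and $\bar\rho$ vanishes on $\bar M$,
equation~\eqref{eq:filling} gives
\[
\psi=-d\eta=d\xi\quad\text{on }M\times L,\qquad
\psi=d\eta=d\xi\quad\text{on }\bar M\times L.
\]
Hence $\psi-d\xi$ descends to a closed form $\zeta$ of type~$7$ on the
complex $Z=L/FM$.

The form $\theta=-(\eta+\xi)$ vanishes on $M\times L$, so it descends
to $Y=L/M$. The complex $Y$ maps onto $Z$ with kernel $\bar M$, and
onto $C$ with kernel $N/M$. On $Y$ we have
\[
d\theta=-d\eta-\psi+\zeta=\zeta-2\rho^*q.
\]
On $\bar M\times(N/M)$ we have $\theta=-2\eta$, which is perfect
by~\eqref{eq:strictM}. Lemma~\ref{lem:cobord}(b) shows that $\zeta$ is
perfect and that $[C,q]=\check G[Z,\frac12\zeta]$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
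Let $\Gamma\subset W^n_0\times W^{n-1}_2$ be the set of pairs
$([C,q],[N,\omega])$ that arise from fillings. It is a subgroup, since
we may take direct sums of fillings and replace $(q,\eta)$ by
$(-q,-\eta)$. Its first projection is $\ker\hat F$, by
Proposition~\ref{prop:lagr} and because Lagrangians can be made onto.
Its second projection is $\ker\check F$, by Lemmas~\ref{lem:section}
and~\ref{lem:onto}.

A Poincar\'e complex $(L,\eta)$ of type~$1$ and degree $n-1$ is a
filling of $C=0$, with section $\hat G(L,\eta)$. So $\Gamma$ contains
$0\times\im\hat G$. For a Poincar\'e complex $(Z,\zeta)$ of type~$7$
and degree $n$, make the Lagrangian~\eqref{eq:diag} onto as
in~\S\ref{subsec:lagr}. This gives a filling of $\check G(Z,\zeta)$ in
which $\rho$ is a homotopy equivalence, so its section is contractible.
Hence $\Gamma$ contains $\im\check G\times0$.

It now follows from Lemma~\ref{lem:well} that, for $(x,y)\in\Gamma$, we
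have $x\in\im\check G$ if and only if $y\in\im\hat G$. Therefore
$\Gamma$ induces an isomorphism
\[
H^n_0=\ker\hat F/\im\check G\;\xrightarrow{\ \sim\ }\;
\ker\check F/\im\hat G=H^{n-1}_2.\qedhere
\]
\end{proof}

\section{Exact octagons}\label{sec:exact}

By Theorem~\ref{thm:main} and (W2), the octagon of usual Witt groups is
exact at vertex $p$ whenever $W^{-1}_{p+2}=0$. In this section we apply
this criterion.

\subsection{Abelian categories}
Conjugations and dualities on an abelian category are automatically
exact, since they are equivalences or anti-equivalences.

\begin{theorem}\label{thm:abelian}
If $\cC$ is an abelian category, the octagon of Witt groups is exact.
\end{theorem}

\begin{proof}
All the vertices are abelian categories with duality, and these have
$W^{-1}=0$ by Balmer--Walter~\cite[Prop.~5.2]{BW}. We recall the
argument. Let $(X,q)$ be a Poincar\'e complex of degree $-1$, and let
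$m\colon M=\tau_{\leq0}X\to X$ be the canonical truncation. Since $q$
pairs $X^i$ with $X^{1-i}$, we have $m^*q=0$. Both $\Cone(m)$ and
$DM[-1]$ have cohomology only in degrees $i\geq1$. In those degrees the
map between them is the isomorphism $H^i(X)\to DH^{1-i}(X)$ given by
$q$. Thus $(m,0)$ is a Lagrangian.
\end{proof}

There are many non-artinian examples. One is the category of finitely
presented torsion modules over a non-discrete valuation ring $V$ of
rank one, with the duality $\Hom(-,\operatorname{Frac}(V)/V)$; its Witt
groups are Witt groups of linking forms. Another is $\cP_A$ for a von
Neumann regular ring $A$ that is not semisimple.

\subsection{The split exact structure}
A ring $E$ is \emph{semiregular} if $E/\rad E$ is von Neumann regular
and idempotents lift modulo $\rad E$. Equivalently, for every $a\in E$
there exists $b\in E$ such that $bab=b$ and $a-aba\in\rad E$,
see~\cite[\S2]{N}. Semiperfect rings are semiregular.

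\begin{theorem}\label{thm:split}
Assume that $\cC$ is split exact and that its endomorphism algebras are
semiregular. Then $H^0_p=0$ for $p$ even, and
$H^0_p\simeq W^{-1}_{p+2}$ for $p$ odd. If the endomorphism algebras in
$\cC'$ are also semiregular, the octagon of Witt groups is exact.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $W^{-1}=0$ for
every duality on a split exact category with semiregular endomorphism
algebras. Let $(X,q)$ be a Poincar\'e complex of degree $-1$, and let
$\partial\colon X^i\to X^{i+1}$ be one of its differentials.
Semiregularity of $\End(X^i\oplus X^{i+1})$ gives
$s\colon X^{i+1}\to X^i$ such that $s\partial s=s$ and
$\partial-\partial s\partial$ lies in the radical of the category. The
idempotents $s\partial$ and $\partial s$ cut out a contractible direct
summand of $X$, and the new differential in degree $i$ is radical.
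Removing such a summand for each $i$, we may assume that all the
differentials of $X$ are radical, and hence those of $DX$ too.

A homotopy equivalence between such complexes is an isomorphism,
because an endomorphism homotopic to the identity differs from it by a
radical morphism. So $q$ is an isomorphism of complexes, and the
subcomplex $\bigoplus_{i\geq1}X^i$ is a strict Lagrangian.
\end{proof}

Semilocal rad-adically complete algebras are semiperfect, and this pair
of conditions passes from $\cC$ to $\cC'$ by~\cite[Prop.~4.4]{LT}. So
Theorem~\ref{thm:split} contains~\cite[Th.~4.6]{LT}. It also applies to
$\cP_A$ for every algebra $A$ that is finite over a henselian local
ring~$k$.

\subsection{Separable algebras}
The ring $k$ is \emph{local--global} if a polynomial over $k$, in any
number of variables, takes a unit value as soon as it takes a nonzero
value over each residue field $k/\mathfrak m$, with $\mathfrak m$
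maximal. Semilocal rings and zero-dimensional rings are examples.
Integral extensions of local--global rings are local--global, and over
such rings the finitely generated projective modules of constant rank
are free, see~\cite[\S2]{EG}. Taking determinants, we obtain the
following principle.
\begin{enumerate}
\item[(LG)] Let $\phi_0,\ldots,\phi_r$ be linear maps between two
finitely generated projective $k$-modules. If the family
$\phi_0+\sum x_i\phi_i$ contains an isomorphism over each residue field
$k/\mathfrak m$, then it contains an isomorphism over $k$.
\end{enumerate}
An algebra is \emph{separable projective} if it is separable over $k$
and projective as a $k$-module.

\begin{proposition}\label{prop:LG}
If $k$ is local--global and $A$ is separable projective, then
$W^n(\cP_A,D,\delta)=0$ for every duality $(D,\delta)$ and every odd
$n$.
\end{proposition}

For commutative semilocal rings with trivial involution, this is due to
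Balmer--Preeti~\cite{BP}. The parity argument below relies on the
following theorem of First~\cite[Th.~1]{F2}: \emph{an Azumaya algebra
with orthogonal involution that has an isometry of reduced norm $-1$
has trivial Brauer class}.

\begin{proof}
By (W2) we may assume $n=1$. Replacing $A$ by the endomorphism algebra
of the hyperbolic space $A\oplus DA$, we may assume that the forms are
the hermitian forms for an involution $\sigma$ on $A$,
see~\cite[Ch.~II, \S3]{K}. Let $S$ be the centre of $A$. The fixed ring
$S^\sigma$ is finite \'etale over $k$, so we may assume $k=S^\sigma$.
We are free to split $k$ into finitely many factors. In particular we
may assume that $\sigma$ is unitary, orthogonal or symplectic, and that
the modules considered have constant rank over~$k$.

Every class in $W^1$ is represented by a complex
$\partial\colon P\to Q$ concentrated in degrees $-1$ and $0$,
see~\cite[\S5]{B2} or~\cite{R1}. Its form is given by a pairing
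$\gamma$ on $P\times Q$ such that $\gamma(1,\partial)$ is hermitian.
Perfectness means that $(\partial,\gamma)$ embeds $P$ as a Lagrangian
in the skew-hermitian hyperbolic space $Q\oplus DQ$. For a hermitian
form $\theta$ on $Q$, replacing $\gamma$ by $\gamma+\theta(\partial,1)$
changes the form by a boundary. If the new pairing is nonsingular, then
$Q$ is a strict Lagrangian and the class is zero. By (LG), it suffices
to find such a $\theta$ over each residue field.

Over a residue field, put $V=\im\partial$. Then $\gamma$ vanishes on
$\ker\partial\times V$, is nonsingular on $\ker\partial\times(Q/V)$,
and induces a hermitian form $h$ on $P/\ker\partial\simeq V$. The
pairing $\gamma+\theta(\partial,1)$ is nonsingular if and only if
$h+\theta|_V$ is. So we only need $V$ to carry a nonsingular hermitian
form. This is the case if $V\simeq DV$ and, when $\sigma$ is
symplectic, the reduced dimension of $V$ is even.

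The function $\chi=\rk_SP-\rk_SDQ$ on $\Spec S$ is locally constant. It
satisfies $\sigma^*\chi=-\chi$, since $P\oplus DP\simeq Q\oplus DQ$.
Let $e\in S$ be the idempotent supported where $\chi>0$; then
$e\sigma(e)=0$. Over the factor of $k$ defined by $e+\sigma(e)$, the
image of $e$ is a strict Lagrangian of our complex. So we may assume
$\chi=0$. Then $P\simeq DQ$ over each residue field, and hence over $k$
by (LG). Over a residue field we also have $\ker\partial\simeq D(Q/V)$,
and cancellation gives $V\simeq DV$.

It remains to treat the parity condition when $\sigma$ is symplectic.
The adjoint involution on $\End_A(Q\oplus DQ)$ is then orthogonal. The
Lagrangians $DQ$ and $P$ are isomorphic and have Lagrangian
complements, so some isometry $u$ maps $DQ$ to $P$. We may assume
$\Nrd(u)=\pm1$. Over a residue field we have $P\cap DQ=\ker\partial$.
The classical description of the two families of Lagrangians of a
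quadratic space therefore shows that $\Nrd(u)=(-1)^v$, where $v$ is the
reduced dimension of $V$. If $\Nrd(u)=1$, we are done. Otherwise
First's theorem shows that $A$ has trivial Brauer class, so there is a
projective $A$-module $E$ of reduced rank~$1$. Adding the contractible
complex $E\xrightarrow{1}E$ with the zero form does not change the Witt
class, and it makes $v$ even at every residue field.
\end{proof}

\begin{theorem}\label{thm:LG}
Let $A$ be a separable projective algebra over a local--global ring
$k$. For every conjugation and commuting duality on $\cP_A$, the
octagon of Witt groups is exact. In particular, First's octagon is
exact over every local--global ring in which $2$ is invertible.
\end{theorem}

\begin{proof}
Every object of the double category is a summand of a power of $FA$, so
the double is equivalent to $\cP_{A'}$ with $A'=\End(FA)$. This algebra
is finite projective over $k$. It is $\Z/2$-graded, with even part $A$
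and with an invertible bimodule as odd part. By Maschke's averaging
argument, $A'\otimes_k\kappa$ is semisimple for every field $\kappa$
over $k$, so $A'$ is separable. Proposition~\ref{prop:LG} gives
$W^{-1}_p=0$ for all $p$, and Theorem~\ref{thm:main} applies. First's
octagon is a special case by~\cite[\S3.4]{LT}.
\end{proof}

\subsection{Example: Double covers}
Let $Y\to X$ be an \'etale double cover of separated noetherian
$\Z[\frac12]$-schemes, with deck transformation $\tau$, and write
$\cO_Y=\cO_X\oplus\Lambda$. Let $\cC$ be the exact category of vector
bundles on $X$, with its usual duality. Take $\iota=-\otimes\Lambda$,
with $\lambda$ given by the multiplication
$\Lambda\otimes\Lambda\to\cO_X$, and define the commutation by
\[
\bar b(x\otimes s,y\otimes t)=-st\,b(x,y).
\]
Then $\cC'$ is the category of vector bundles on $Y$. The
anti-invariant pairings are the traces of bilinear pairings on $Y$, and
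the invariant pairings are the traces of $\tau$-sesquilinear ones.
Hence $W^n_0=W^n(X)$, $W^n_1=W^n(Y)$ and $W^n_2=W^n(X,\Lambda)$, while
$W^0_7$ is the Witt group $W(Y,\tau)$ of hermitian forms.

Suppose that $X$ is regular of dimension at most $2$. The Gersten--Witt
spectral sequence~\cite[\S7]{BW}, whose construction is unchanged by a
twist, gives $W^{-1}_p=0$ for $p=0,1,2$. By Theorem~\ref{thm:main}, the
sequence
\[
W^-(Y)\to W^-(X,\Lambda)\to W(Y,\tau)\to W(X)\to W(Y)
\]
is exact, where $W^-$ denotes Witt groups of skew-symmetric forms.
Exactness at $W(X)$ is a theorem of First~\cite[\S8]{F1}.

\section{Non-exact octagons}\label{sec:counter}

We use the description of the octagon for modules given
in~\cite[\S\S1.3, 2.3, 3.3]{LT}, in the following special case. Let $A$
be a commutative ring with an involution $\sigma$, and let
$\lambda,u\in A^\times$ satisfy $\sigma(u)=u$ and
$u^2=\lambda\sigma(\lambda)$. Take $\cC=\cP_A$ with the hermitian
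duality, $\iota=\Id$, and $\bar b=ub$. Then $\cC'=\cP_{A'}$, where
$A'=A[j]$ with $j^2=\lambda$. The involution $\sigma$ has two
extensions to $A'$, given by
\[
\sigma_1(j)=-uj^{-1}\qquad\text{and}\qquad\sigma_2(j)=uj^{-1}.
\]
Put $\epsilon=-\sigma(u\lambda^{-1})$. The groups
$W^0_0,\ldots,W^0_3$ are the Witt groups of generalised hermitian forms
for
\begin{equation}\label{eq:rings}
(A,\sigma,1),\quad(A',\sigma_1,1),\quad(A,\sigma,\epsilon),\quad
(A',\sigma_2,\epsilon),
\end{equation}
where the last entry $\varepsilon$ of a triple prescribes the symmetry
$h(y,x)=\sigma(h(x,y))\,\varepsilon$. The next four groups are obtained
by changing the signs of the last entries. The maps are alternately
scalar extensions and transfers.

\subsection{Example: A discrete valuation ring}\label{subsec:dvr}
Balmer--Preeti~\cite{BP} showed that the odd Witt groups of a semilocal
ring with nontrivial involution need not vanish. In view of
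Theorem~\ref{thm:main}, this suggests the following example, which we
compute directly. Let
\[
A=\mathbb C[t]_{(t-1)},\qquad\sigma(t)=t^{-1},\qquad\lambda=t,\qquad
u=-1.
\]
Then $\epsilon=t$, $\sigma_1(j)=j^{-1}$ and $\sigma_2(j)=-j^{-1}$. The
ring $A'$ is a principal ideal domain with two maximal ideals, $(j-1)$
and $(j+1)$.

\begin{proposition}\label{prop:dvr}
In this example $H^0_7=\Z/2$, and $H^0_p=0$ for $p\neq7$.
\end{proposition}

\begin{proof}
At each vertex the involution is nontrivial on the field of fractions,
and its fixed field is a function field in one variable over
$\mathbb C$. By Tsen's theorem the norm onto this fixed field is
surjective. Together with Hilbert's Theorem~90, this shows that forms
over the field of fractions are classified by their rank. A Lagrangian
over the field of fractions meets a nonsingular lattice in a
Lagrangian. Hence the rank modulo $2$ embeds each $W^0_p$ in $\Z/2$.

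Nonsingular forms of rank one exist at five vertices: $\langle1\rangle$
for $p=0,1$, then $\langle1+t\rangle$ for $p=2,3$, and
$\langle j\rangle$ for $p=7$. For $p=4,5,6$, reduction modulo $t-1$ or
$j-1$ gives a nonsingular alternating form over $\mathbb C$, so the
rank is even. Scalar extension preserves the rank and transfer doubles
it. Starting from vertex $0$, the octagon is therefore
\[
\Z/2\xrightarrow{\sim}\Z/2\xrightarrow{0}\Z/2\xrightarrow{\sim}\Z/2\to
0\to0\to0\to\Z/2\xrightarrow{0}\cdots\qedhere
\]
\end{proof}

Thus completeness cannot be dropped from~\cite[Th.~4.6]{LT}, even for
local rings, and the hypothesis on $\cC'$ cannot be dropped from
Theorem~\ref{thm:split}. The example also shows that
Theorem~\ref{thm:main} gives the only restriction on the homology.

\begin{theorem}\label{thm:realise}
Let $V_0,\ldots,V_7$ be abelian groups killed by $2$. There is a split
exact $\mathbb C$-linear category with conjugation and commuting
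duality, whose endomorphism algebras are semilocal and noetherian, such
that $H^0_p\simeq V_p$ for all $p$. If $V_p=0$ for all even $p$, the
endomorphism algebras can moreover be taken semiperfect.
\end{theorem}

\begin{proof}
Let $\cC^{(r)}$ be the $r$th iterated double of the category in
Proposition~\ref{prop:dvr}. By~\S\ref{subsec:period}, it is equivalent
to $\cP_A$ for $r$ even and to $\cP_{A'}$ for $r$ odd. Its octagon has
homology $\Z/2$ at vertex $7-r$ and is exact elsewhere. Take the direct
sum, over all $p$, of $\dim_{\mathbb F_2}V_p$ copies of $\cC^{(7-p)}$;
its objects are the families with finite support. Doubles and Witt
groups commute with such sums. Each endomorphism algebra is a finite
product of matrix algebras over $A$ and $A'$, and only $A$ occurs if
$V_p=0$ for all even $p$.
\end{proof}

\subsection{Example: First's octagon}
Let $R=\Z[\frac1{14}]$, with the trivial involution, and take
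$\lambda=u=-14$. Then $S=R[j]$ is a Dedekind domain, $\sigma_1(j)=-j$
and $\epsilon=-1$. By~\eqref{eq:rings}, the octagon begins with
\begin{equation}\label{eq:14}
W(R)\to W(S,\sigma_1)\to W^-(R).
\end{equation}
Let $A=S\oplus Si$ be the quaternion algebra with $i^2=1$ and $ij=-ji$,
with its conjugation involution. The skew-symmetric units $j$ and $i$
are data for First's octagon. By~\cite[\S3.4]{LT}, that octagon is the
one attached to $\cP_A$ with $\iota=\Id$ and $\lambda=u=j^2$. As
$A\simeq M_2(R)$, Morita equivalence identifies it with the octagon
just described.

\begin{proposition}
The sequence~\eqref{eq:14} is not exact. Hence First's octagon is not
exact for the algebra $A$ over $\Z[\frac1{14}]$.
\end{proposition}

\begin{proof}
Since $R$ is a principal ideal domain, $W^-(R)=0$. So we must show that
scalar extension is not surjective. The ideal $\mathfrak p=(3,1+j)$
satisfies $\mathfrak p\,\sigma_1(\mathfrak p)=3S$. Hence
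$h(x,y)=\frac13\sigma_1(x)y$ is a nonsingular hermitian form on
$\mathfrak p$. Suppose that its Witt class comes from $R$. Forms over
$R$ have unit determinants, so comparing determinants over
$\mathbb Q(j)$ shows that $3$ is the product of a unit of $R$ and a
norm from $\mathbb Q(j)$. Norms are positive, and the positive units of
$R$ are norms, because $2$ is the norm of $(2+j)/3$ and $14$ is the
norm of $j$. So $3$ is a norm. But $x^2+14y^2=3z^2$ has no nonzero
integer solution, since $3$ is not a square modulo~$7$.
\end{proof}

\end{document}
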